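\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb Z}_{\geq 0}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Hypergeometric monomial deformations]{On the monomial deformations whose \\ differential modules are hypergeometric}
\author{Claude}
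\date{Autonomous unpublished manuscript}

\begin{abstract}
Adolphson and Sperber showed that deforming a generalized Delsarte polynomial by an interior monomial gives a differential module with classical hypergeometric solutions. We determine how far this extends. For an arbitrary set of exponents and general coefficients, the module is a direct sum of hypergeometric modules if and only if the deforming exponent lies in the span of the exponents that occur in no linear relation. For an interior monomial, the same condition is necessary even for the composition factors to be hypergeometric. For a generalized Delsarte polynomial and any monomial, we give the solutions at the origin and at infinity.
\end{abstract}
\maketitle

\section{Introduction}

Let $\ba_1,\dots,\ba_m$ be distinct nonzero vectors in $\Z^n$, not necessarily independent, and call this set $A$. Write $V$ for its real span and put $V_\Z=V\cap\Z^n$, $V_\Q=V\cap\Q^n$. Fix any $\ba_0\in V_\Z$ and let $A_+=A\cup\{\ba_0\}$. For $c\in(\C^\times)^m$ consider
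\[ f_\lambda=-\sum_{j=1}^m c_jx^{\ba_j}-\lambda x^{\ba_0}. \]
(If $\ba_0$ were outside $V$, rescaling the variables would remove $\lambda$.) Let $C(\cdot)$ denote the real cone generated by a set, and let $S$ be the $\C[\lambda]$-span of the $x^u$ with $u\in V_\Z\cap C(A_+)$. Put
\[ \cW=S\Big/\sum_{i=1}^n\Big(x_i\frac{\partial}{\partial x_i}+x_i\frac{\partial f_\lambda}{\partial x_i}\Big)S. \]
This is a module over $\cD=\C[\lambda]\langle\partial\rangle$, with $\partial$ acting as $\partial/\partial\lambda-x^{\ba_0}$. We also use $\cE=\cD[\lambda^{-1}]$, $\cD'=\C(\lambda)\langle\partial\rangle$, $\cW'=\C(\lambda)\otimes\cW$, and $\theta=\lambda\partial$. An operator is \emph{hypergeometric} if it has the form
\begin{equation}\label{eq:hyp}
H=P(\theta)-\lambda^\ell Q(\theta)
\end{equation}
with $\ell\geq1$ and nonzero polynomials $P,Q$. These are the classical operators, confluent ones included, in a variable $z=\kappa\lambda^\ell$.

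Adolphson and Sperber \cite[Corollary 3.18 and Theorem 4.7]{AS} construct a basis of $\Hom_\cD(\cW,\C[[\lambda]])$ from ${}_kF_{k-1}$-series. They assume that $A$ is linearly independent and that $\ba_0$ is interior to its convex hull. We remove the second hypothesis and find the exact extent to which the first is needed. Call an element of $A$ \emph{isolated} if it is not in the span of the other elements. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $A$ and $\ba_0$ the following are equivalent.
\begin{enumerate}
\item[(a)] The vector $\ba_0$ lies in the span of the isolated elements of $A$.
\item[(b)] For every $c$, the module $\cW$ is a finite direct sum of modules $\cD/\cD L$, where $\lambda^\ell L$ is hypergeometric for some $\ell$.
\item[(c)] For a Zariski dense set of $c$, the module $\cW[\lambda^{-1}]$ is a direct sum of modules $\cE/\cE H$ with $H$ hypergeometric.
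\end{enumerate}
Suppose that $\ba_0$ is in the relative interior of $C(A)$, or that $A\subseteq N\Z^n$ for some $N\geq2$. Then these conditions are also equivalent to:
\begin{enumerate}
\item[(d)] For a Zariski dense set of $c$, every composition factor of $\cW'$ is a subquotient of $\cD'/\cD'H$ for some hypergeometric $H$.
\end{enumerate}
\end{theorem}

In (c) and (d) the variable $\kappa\lambda^\ell$ may differ from one summand or factor to another. If $C(A)$ contains no line and $\ba_0$ is interior to it, then (a) says that $A$ is linearly independent. So in the setting of \cite{AS}, and for general coefficients, the Delsarte hypothesis is necessary as well as sufficient.

Section 9 shows that (d) does not imply (a) without an extra hypothesis, and that special coefficients can give hypergeometric modules when (a) fails. We do not classify these two kinds of exceptions.

We next describe the solutions when $A$ is linearly independent. After rescaling $x$ and $\lambda$ we may take all $c_j=1$. For $u\in V$ write $u=\sum_{j=1}^mu_j\ba_j$ and set $u_0=0$. Write $\ba_0=\sum_{j=1}^mq_j\ba_j$, set $q_0=-1$, and let $\ell_0$ be the least common denominator of the $q_j$. Then $\gamma=\ell_0(q_0,\dots,q_m)$ generates the integer relations among $\ba_0,\dots,\ba_m$. Put
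\[ r_+=\sum_{\gamma_j>0}\gamma_j,\qquad r_-=\sum_{\gamma_j<0}|\gamma_j|,\qquad\kappa=\prod_{\gamma_j\neq0}\gamma_j^{\gamma_j},\qquad\iota=[V_\Z:\Z A_+]. \]
Let $\mathcal P$ be the set of $v=(v_0,\dots,v_m)\in[0,1)^{m+1}$ with $\sum v_j\ba_j\in V_\Z$, and let $\mu_\pm(v)$ be the number of $j$ with $v_j=0$ and $\pm q_j>0$. With $(z)_k=\Gamma(z+k)/\Gamma(z)$ for $k\in\Z$, define
\begin{equation}\label{eq:G}
G_u^{(v)}=\sum_{\substack{k\in\Z^{m+1}\\ \sum(v_j+k_j)\ba_j=u}}\ \prod_{j=0}^m(v_j+q_j\epsilon)_{k_j}\ \lambda^{\epsilon-v_0-k_0}.
\end{equation}
Expand in powers of $\epsilon$, using $\lambda^\epsilon=\exp(\epsilon\log\lambda)$, and let $\xi_{v,i}(x^u)$ be the coefficient of $\epsilon^i$. Put $\cF_0=\sum_{\alpha\in\C}\lambda^\alpha\C((\lambda))[\log\lambda]$, and define $\cF_\infty$ in the same way with $1/\lambda$ in place of $\lambda$.

\begin{theorem}\label{thm:sol}
Let $A$ be linearly independent and let $\ba_0\in V_\Z$ be arbitrary.
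\begin{enumerate}
\item[(a)] The $\iota r_-$ maps $\xi_{v,i}$ with $0\leq i<\mu_-(v)$ form a basis of $\Hom_\cD(\cW,\cF_0)$. The $\iota r_+$ maps with $0\leq i<\mu_+(v)$ form a basis of $\Hom_\cD(\cW,\cF_\infty)$.
\item[(b)] The dimension of $\cW'$ is $\iota\max(r_-,r_+)$. Whichever basis has this cardinality is convergent and gives a full set of solutions.
\item[(c)] The $\xi_{v,0}$ with $v_0=0$ form a basis of $\Hom_\cD(\cW,\C[[\lambda]])$. Each $\xi_{v,0}(x^u)$ is a monomial in $\lambda$ times an ${}_{r_+}F_{r_--1}$-series in $\kappa\lambda^{\ell_0}$.
\end{enumerate}
\end{theorem}

When $q_1,\dots,q_m$ are positive with sum $1$, part (c) is the main result of \cite{AS}, up to rescaling. Corollary~\ref{cor:order} gives the exact order of the equation satisfied by every monomial.

Hypergeometric equations for Delsarte families go back to Dwork \cite{D}. Among recent papers, Davis et al.\ \cite{Da} apply \cite{AS} to K3 pencils. Asakura and Matsubara-Heo \cite{AM} and Negishi \cite{N} treat deformations of Fermat hypersurfaces through $A$-hypergeometric systems, and Negishi's one-parameter families allow any monomial of the right degree. Abdelraouf and Gugiatti \cite{AG} realize irreducible hypergeometric local systems over $\Q$ in families of toric hypersurfaces.

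Theorem~\ref{thm:sol} and the implication (a)$\Rightarrow$(b) use familiar methods. The series \eqref{eq:G} are $\Gamma$-series in the sense of \cite{GKZ}, with logarithms introduced as in \cite{St}. The module $\cW$ is a restriction of a system of the kind studied in \cite{BH}. When $C(A_+)$ contains no line, Proposition~\ref{prop:cyclic} is a form of \cite[Corollary 3.7]{SW}. The principal new statements are the converses (c)$\Rightarrow$(a) and (d)$\Rightarrow$(a), for which we know no earlier source.

To prove them we take the Mellin transform, as in Loeser and Sabbah \cite{LS}. It carries hypergeometric modules to triangular difference modules. We show that triangularity passes from a dense set of coefficients to the generic point, and from there to a subset of $A$ with a single relation. That case is settled by the monodromy arguments of Beukers and Heckman \cite{BeH}. The interplay of a shift with a derivation in Section 6 follows ideas of Feng, Singer, and Wu \cite{FSW}. Specialization of general difference systems is studied by Feng \cite{F}.

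{\bf Example.} Take $-f_\lambda=x_1^2x_2+x_2^2x_3+x_3^3+\lambda x_1^3$, so that $\ba_0\notin C(A)$. Here $\gamma=(-4,6,-3,1)$, $r_\pm=7$, and $\iota=3$. There are $21$ independent solutions at the origin, of which only $12$ can be taken to be power series. By Corollary~\ref{cor:order}, $x_1x_2x_3$ satisfies an equation of order $2$. Its solutions come from $v=(0,\frac12,\frac14,\frac14)$ and $v=(0,\frac12,\frac34,\frac34)$. They are
\[ \textstyle{}_2F_1(\frac1{12},\frac5{12};\frac12;-\frac{27}4\lambda^4)\quad\text{and}\quad3\lambda^2\,{}_2F_1(\frac7{12},\frac{11}{12};\frac32;-\frac{27}4\lambda^4). \]

\section{Structure of $\cW$}

For a rational linear form $h$ on $V$ put
\begin{equation}\label{eq:Dh}
D_h(x^u)=h(u)x^u-\sum_{j=1}^mc_jh(\ba_j)x^{u+\ba_j}-\lambda h(\ba_0)x^{u+\ba_0}.
\end{equation}
These operators commute with each other and with $\partial$. Call a subset $U$ of a lattice in $V_\Q$ \emph{stable} if $U+A_+\subseteq U$. For such $U$, let $\cW(U)$ be the quotient of $\bigoplus_{u\in U}\C[\lambda]x^u$ by the images of the $D_h$. Thus $\cW=\cW(V_\Z\cap C(A_+))$.

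\begin{lemma}\label{lem:wall}
Let $U'\subseteq U$ be stable. Suppose that some $h$ is nonnegative on $A_+$ and negative on $U\setminus U'$. Then $\cW(U')\to\cW(U)$ is an isomorphism.
\end{lemma}

\begin{proof}
Consider the quotient module with basis $\{x^u\}_{u\in U\setminus U'}$. On it, $D_h$ is an invertible diagonal operator plus an operator that strictly increases $h(u)$. The values $h(u)$ are negative and lie in a discrete set, so $D_h$ is bijective. Hence the Koszul complex of the quotient, formed from a basis of linear forms containing $h$, is acyclic. The long exact sequence gives the result.
\end{proof}

Imposing the inequalities that define $C(A_+)$ one at a time, we get
\begin{equation}\label{eq:torus}
\cW\cong\cW(V_\Z)=\bigoplus_{u\in V_\Z/\Z A_+}\cW(u+\Z A_+).
\end{equation}
So $\cW$ is the top relative de Rham cohomology of a connection on a torus. In particular it is holonomic and has finite length.

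Suppose now that $A$ is linearly independent and all $c_j=1$. The defining relations of $\cW(U)$ are then
\begin{equation}\label{eq:rel}
x^{u+\ba_0}=-\partial x^u,\qquad x^{u+\ba_j}=(u_j+q_j\theta)x^u\quad(1\leq j\leq m).
\end{equation}
Define
\[ L_u=(-\partial)^{\ell_0}\prod_{j\geq1,\ \gamma_j<0}(u_j+q_j\theta)_{|\gamma_j|}-\prod_{\gamma_j>0}(u_j+q_j\theta)_{\gamma_j}. \]
Since $\lambda^{\ell_0}(-\partial)^{\ell_0}=(-\theta)_{\ell_0}$, the operator $\lambda^{\ell_0}L_u$ has the form \eqref{eq:hyp} with $\deg P=r_-$ and $\deg Q=r_+$.

\begin{proposition}\label{prop:cyclic}
Let $u\in V_\Q$ satisfy $u_j\leq\min(0,-\gamma_j)$ for $1\leq j\leq m$. Then $1\mapsto x^u$ defines an isomorphism $\cD/\cD L_u\cong\cW(u+\Z A_+)$.
\end{proposition}

Every coset of $\Z A_+$ contains such a $u$.

\begin{proof}
For $k\in\N^{m+1}$ put $T_k=(-\partial)^{k_0}\prod_{j\geq1}(u_j+q_j\theta)_{k_j}$ and $y=u+\sum k_j\ba_j$. Increasing $k_0$ by $1$ multiplies $T_k$ on the left by $-\partial$. Increasing $k_j$ by $1$ multiplies it on the left by $y_j+q_j\theta$. Hence $x^y=T_kx^u$.

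Let $\gamma^\pm$ be the positive and negative parts of $\gamma$. Then $T_{\gamma^-}-T_{\gamma^+}=L_u$, so by induction $T_{k+\gamma^-}\equiv T_{k+\gamma^+}\pmod{\cD L_u}$. Any two $k$ that give the same $y$ are joined by such moves. Thus $x^y\mapsto T_k$ is well defined modulo $\cD L_u$ and respects \eqref{eq:rel}. This proves $\cW(u+\N A_+)\cong\cD/\cD L_u$.

For $k\in\Z^{m+1}$, the point $y$ lies in $u+\N A_+$ if and only if
\[ k_j\geq0\ \ \text{when }\gamma_j=0,\qquad\lfloor k_i/\gamma_i\rfloor+\lfloor k_j/|\gamma_j|\rfloor\geq0\ \ \text{when }\gamma_i>0>\gamma_j. \]
Each of these conditions defines a stable set. If one of the first kind fails, then $y_j<0$. For one of the second kind use $h(y)=y_i/\gamma_i+y_j/|\gamma_j|$. We have $h(y)=h(u)+k_i/\gamma_i+k_j/|\gamma_j|$, so $h$ is nonnegative on $A_+$. Also $h(u)\leq-1$, so $h(y)<0$ when the condition fails. Lemma~\ref{lem:wall} now removes the conditions one at a time.
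\end{proof}

We shall need a twisted form. Let $s$ be an indeterminate and $w\in V_\Q$. Replace $\C$ by $\C(s)$, and replace $h(u)$ by $h(u+sw)$ in \eqref{eq:Dh}. Since $h(u)<0$ implies $h(u+sw)\neq0$, the two proofs above remain valid, with $L_{u+sw}$ in place of $L_u$.

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)} in Theorem~\ref{thm:main}]
Let $A'$ be the set of isolated elements and $A''=A\setminus A'$. Then $A'$ is linearly independent, and $V$ is the direct sum of the spans of $A'$ and $A''$. Under (a), each coset in \eqref{eq:torus} is a product $(u'+\Z A'_+)\times(u''+\Z A'')$. The corresponding summand is the tensor product of a module covered by Proposition~\ref{prop:cyclic} and a vector space independent of $\lambda$. That space is a de Rham cohomology group of a connection on a torus, so it has finite dimension.
\end{proof}

The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate.

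\section{Solutions at the origin and at infinity}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
Let $t_k$ be the term of \eqref{eq:G} indexed by $k$. Increasing $k_0$ by $1$ replaces it by $-\partial t_k$. Increasing $k_j$ by $1$ multiplies it by $v_j+k_j+q_j\epsilon$, which has the same effect as applying $u_j+q_j\theta$. So the $G_u^{(v)}$ satisfy \eqref{eq:rel}.

The factor $(v_j+q_j\epsilon)_{k_j}$ is a unit of $\C[[\epsilon]]$ unless $v_j=0$ and $k_j>0$. In that case it is $q_j\epsilon$ times a unit. If the sum \eqref{eq:G} is nonempty, its indices form a coset of $\Z\gamma$, and adding $\gamma$ raises the exponent of $\lambda$ by $\ell_0$. Terms with very negative exponent are therefore divisible by $\epsilon^{\mu_-(v)}$, and terms with very positive exponent by $\epsilon^{\mu_+(v)}$. Hence the maps listed in (a) take values in $\cF_0$ and $\cF_\infty$ respectively.

Fix $u\in V_\Z$. The terms of all the series $G_u^{(v)}$ together are parametrized by $s\in\R$, through
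\begin{equation}\label{eq:line}
v_j+k_j=u_j+q_js\qquad(0\leq j\leq m).
\end{equation}
The term with parameter $s$ is a multiple of $\lambda^{s+\epsilon}$. Two values of $s$ give the same $v$ exactly when they agree modulo $\ell_0$. If $\gamma_j\neq0$, then $v_j=0$ for exactly $|\gamma_j|$ classes of $s$. Summing over the cosets of $\Z A_+$ gives $\sum_v\mu_\pm(v)=\iota r_\pm$.

Suppose $\sum a_{v,i}\xi_{v,i}=0$. Fix $v$, evaluate at $x^u$ with $u=\sum v_j\ba_j$, and extract the terms in $\lambda^{-v_0}$. By \eqref{eq:line} only the index $k=0$ of this $v$ contributes. We get $\sum_ia_{v,i}(\log\lambda)^i/i!=0$, so the maps are independent.

An operator \eqref{eq:hyp} has at most $\deg P$ independent solutions in $\cF_0$, because the lowest term of a solution is killed by $P(\theta)$. Likewise it has at most $\deg Q$ in $\cF_\infty$. Together with \eqref{eq:torus} and Proposition~\ref{prop:cyclic}, this proves (a). The operator $L_u$ has order $\max(r_-,r_+)$. It is regular singular at $0$ if $r_-\geq r_+$, and at $\infty$ if $r_+\geq r_-$. This proves (b).

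If $v_0=0$, then $\xi_{v,0}$ takes values in $\C[[\lambda]]$, since $(0)_{k_0}=0$ for $k_0>0$. Conversely, by \eqref{eq:rel}, a solution in $\C[[\lambda]]$ is determined by its constant terms $F(u)$, and $F(u+\ba_j)=u_jF(u)$. So it is determined by the $F(u)$ with all $u_j\in[0,1)$. These $u$ correspond to the $v$ with $v_0=0$, which gives the basis in (c).

Finally let $t_k$ be the first nonzero term of $\xi_{v,0}(x^u)$, if there is one. Then
\[ \xi_{v,0}(x^u)=t_k\sum_{e\geq0}\prod_j(v_j+k_j)_{e\gamma_j}\,\lambda^{e\ell_0}. \]
Apply the identities $(z)_{-e}=(-1)^e/(1-z)_e$ and $(z)_{eg}=g^{eg}\prod_{i=0}^{g-1}((z+i)/g)_e$. The sum becomes a series in $\kappa\lambda^{\ell_0}$ with $r_+$ Pochhammer symbols in the numerator and $r_-$ in the denominator. Since $t_{k-\gamma}=0$, some $j$ has $v_j=0$ and $\gamma_j<k_j\leq0$. This $j$ contributes $(1)_e$ to the denominator.
\end{proof}

\section{Differential equation satisfied by $x^u$}

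We keep the hypotheses of Theorem~\ref{thm:sol}. If $q_j=0$ and $u_j\in\Z_{>0}$ for some $j$, then $x^u=0$ in $\cW(V_\Z)$ by \eqref{eq:rel}. For any other $u\in V_\Z$, let $\nu_u(s)$ be the number of $j\in\{0,\dots,m\}$ with $u_j+q_js\in\Z_{>0}$.

\begin{corollary}\label{cor:order}
The minimal operator in $\cD'$ annihilating $x^u$ has order
\[ \max(r_-,r_+)-\sum_{s\in\R/\ell_0\Z}\ \min_{e\in\Z}\nu_u(s+e\ell_0). \]
\end{corollary}

\begin{proof}
Assume $r_-\geq r_+$; the other case is symmetric. By Theorem~\ref{thm:sol}(b), the order is the dimension of the span of the $\xi_{v,i}(x^u)$ with $i<\mu_-(v)$. By \eqref{eq:line}, different $v$ involve disjoint sets of powers of $\lambda$, and the term with parameter $s$ has order $\nu_u(s)$ in $\epsilon$. So $G_u^{(v)}$ has order $o=\min_e\nu_u(s+e\ell_0)$, and $o\leq\mu_-(v)$. For $i\geq o$ the coefficient of $\epsilon^i$ has degree exactly $i-o$ in $\log\lambda$. Thus $v$ contributes $\mu_-(v)-o$ to the dimension. The $\mu_-(v)$ that occur have sum $r_-$.
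\end{proof}

\section{The Mellin transform}

We return to arbitrary $A$. Let $F$ be a field of characteristic zero and let $c\in F^m$; from now on zero coordinates are allowed. Let $\cG_F(c)$ be the quotient of $\bigoplus_{u\in V_\Z}F(s)x^u$ by the images of the operators
\[ D^s_h(x^u)=h(u+s\ba_0)x^u-\sum_{j=1}^mc_jh(\ba_j)x^{u+\ba_j}. \]
It is a de Rham cohomology group on a torus over $F(s)$, so its dimension is finite. It carries the bijection
\[ \tau(g(s)x^u)=g(s+1)x^{u+\ba_0}. \]
Each derivation $\delta$ of $F$, extended by $\delta(s)=0$, gives a connection
\[ \nabla_\delta=\delta-\sum_{j=1}^m\delta(c_j)x^{\ba_j} \]
on $\cG_F(c)$ that commutes with $\tau$. Let $\cO$ be the localization of $F[s]$ at $s=0$, and let $\cG^0_F(c)$ be the $\cO$-span of the monomials.

\begin{lemma}\label{lem:mellin}
For $c\in(\C^\times)^m$ we have $\C(\theta)\otimes_{\C[\theta]}\cW[\lambda^{-1}]\cong\cG_\C(c)$, with $\theta$ acting as $s$ and $-\partial$ as $\tau$. The $\cO$-span of the image of $\cW[\lambda^{-1}]$ is $\cG^0_\C(c)$.
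\end{lemma}

\begin{proof}
Use \eqref{eq:torus}. For fixed $u$, the elements $e_k=\lambda^kx^{u+k\ba_0}$, $k\in\Z$, satisfy $e_{k+1}=(k-\theta)e_k$. They span a torsion-free $\C[\theta]$-module of rank one. After localization the $x^u$ therefore form a basis, $e_k=(-s)_kx^u$, and $D_h$ becomes $D^s_h$. Finally, $(-s)_k\in\cO$ for every $k\in\Z$.
\end{proof}

\begin{lemma}\label{lem:basis}
There are a nonzero $\Delta\in\Q[X_1,\dots,X_m]$, a nonzero $g\in\Q[s]$, and a finite set ${\mathcal B}\subseteq V_\Z$ containing $0$ with the following property. If $\Delta(c)\neq0$, then $\{x^b\}_{b\in\mathcal B}$ is an $\cO$-basis of $\cG^0_F(c)$. In this basis, the matrices of $\tau^{\pm1}$ are the values at $X=c$ of fixed matrices over $\Q[X,\Delta^{-1},s,g^{-1}]$.
\end{lemma}

\begin{proof}
Put $M=V_\Z\cap C(A)$, and filter $F[M]$ by the dilates of the convex hull of $A\cup\{0\}$. Let $h$ run through a basis of linear forms, and take the degree one parts of the $\sum_jc_jh(\ba_j)x^{\ba_j}$ in the graded ring. By Kouchnirenko's theorem (\cite{Ko}, \cite[Section 2]{AS0}), for $c$ in a nonempty open set defined over $\Q$, their Koszul complex is acyclic except in top degree. There its cohomology has a fixed finite dimension. Choose a monomial basis $\{x^b\}$ of this cohomology at the generic point. It contains $x^0$, and it remains a basis on a smaller open set.

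Up to sign, this complex is the graded complex of the Koszul complex of the $D^s_h$ on $F[s][M]$. So the $x^b$ form an $F[s]$-basis of $F[s][M]/\sum D^s_hF[s][M]$. The proof of Lemma~\ref{lem:wall} lets us replace $M$ by $V_\Z$, once we invert polynomials $h(u)+sh(\ba_0)$ with $h(u)<0$. These lie in $\Q[s]$ and are units of $\cO$. This gives the basis. At the generic point it also gives matrices for $\tau^{\pm1}$ with denominators in $\Q[s]$. Only finitely many relations are needed to verify these matrices, so they specialize after we enlarge $\Delta$.
\end{proof}

Put $d=|\mathcal B|$ and, for the rest of the paper, $\ell=d!$.

\begin{lemma}\label{lem:flag}
Let $c\in(\C^\times)^m$ with $\Delta(c)\neq0$. If the condition in {\rm(d)} of Theorem~\ref{thm:main} holds at $c$, then $\tau^\ell$ preserves a complete flag in $\cG_\C(c)$. If the condition in {\rm(c)} holds at $c$, then $\cG^0_\C(c)$ has an $\cO$-basis whose elements span $\tau^\ell$-stable lines.
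\end{lemma}

\begin{proof}
Let $H=P(\theta)-\lambda^kQ(\theta)$ and let $y$ be the generator of $\cE/\cE H$. Grading by powers of $\lambda$ modulo $k$ writes $\cE/\cE H$ as a direct sum of $k$ modules of rank one over $\C[\theta]$. After localization they become the lines spanned by $y,\tau y,\dots,\tau^{k-1}y$. These lines are $\tau^k$-stable, because
\[ P(s+k)\,\tau^ky=(-1)^k(s+1)_kQ(s)\,y. \]
If such a module is a summand of $\cW[\lambda^{-1}]$, then $k\leq d$, so $k$ divides $\ell$. The second assertion now follows from Lemma~\ref{lem:mellin}.

A simple holonomic $\cE$-module is either of the form $\cE/\cE(1-a\lambda)$ or is determined by its generic fibre. So under (d), each composition factor of $\cW[\lambda^{-1}]$ is a subquotient of some $\cE/\cE H$. Hence some power $\tau^k$ preserves a complete flag.

It remains to replace $k$ by $\ell$. Take $y\neq0$ with $\tau^ky=r(s)y$, and put $E=\{y':\tau^ky'=ry'\}$. This is a finite-dimensional $\C$-vector space, since $\C$-independent elements of $E$ are $\C(s)$-independent. The lines spanned by the $\tau^iy$ fall into $e\leq d$ isomorphism classes of $\tau^k$-modules, which $\tau$ permutes cyclically. Thus $\tau^eE=\phi E$ for some $\phi\in\C(s)^\times$. An eigenvector of $\phi^{-1}\tau^e$ on $E$ spans a $\tau^e$-stable line. Its translates under $\tau$ are $\tau^\ell$-stable lines, and they span a $\tau$-stable subspace. Divide by this subspace and use induction on the dimension.
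\end{proof}

\section{Specialization}

Let $F$ be algebraically closed. A sequence $y_1,\dots,y_k$ in $\cG_F(c)$ is a \emph{chain} with \emph{constants} $\rho_1,\dots,\rho_k\in F^\times$ if
\[ \tau^\ell y_i\equiv\rho_i^\ell\,r_i(s)\,y_i\pmod{F(s)y_1+\dots+F(s)y_{i-1}} \]
for some $r_i\in\overline\Q(s)^\times$. We call $\cG_F(c)$ \emph{triangular} if it is spanned by a chain. We call it \emph{split} if it is triangular and, for some $p\in\overline\Q[s]$ with $p(0)\neq0$,
\begin{equation}\label{eq:split}
p(s)x^0=\sum_iY_i.
\end{equation}
Here each $Y_i$ is required to be an $F[s]$-combination of monomials, and to lie in the span of a chain whose constants are all equal.

\begin{proposition}\label{prop:generic}
Under condition {\rm(d)} of Theorem~\ref{thm:main}, there are $F$ and $c\in F^m$, with coordinates algebraically independent over $\Q$, such that $\cG_F(c)$ is triangular. Under condition {\rm(c)} it can be taken to be split.
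\end{proposition}

\begin{proof}
Choose points $c^{(i)}$ in the given dense set, with $\Delta(c^{(i)})\neq0$, so that each nonzero polynomial over $\Q$ vanishes at only finitely many of them. Let $F$ be the ultrapower of $\C$ for a nonprincipal ultrafilter on the indices $i$. It is algebraically closed, and $c=(c^{(i)})$ has algebraically independent coordinates. ``Almost all'' refers to the ultrafilter.

Fix $k$. Suppose $y_i$ spans a $\tau^\ell$-stable line in $\bigwedge^k\cG_\C(c^{(i)})$. Scale it so that its coordinates in the basis from Lemma~\ref{lem:basis} are coprime polynomials. Let $n_i$ be their largest degree, attained by a monic coordinate. We claim that $n_i$ is the same for almost all $i$.

If $T$ is the matrix of $\tau^\ell$, then $T(s,c^{(i)})y_i(s+\ell)=R_i(s)y_i(s)$ for a rational function $R_i$. Let $g_1\in\Q[s]$ clear the denominators in $s$ of $T^{\pm1}$. By coprimality, $g_1R_i$ and $g_1/R_i$ are polynomials. So for almost all $i$ we have $R_i=a_ir$, with $a_i\in\C^\times$ and a fixed $r\in\overline\Q(s)$.

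The vectors $s^{-n_i}y_i$ have entries in $\C[[1/s]]$. Coefficientwise they define a nonzero vector $y$ over $F[[1/s]]$, and
\[ \tau^\ell y=Ry,\qquad R=a\,r(s)(1+\ell/s)^{-\nu}, \]
where $a=(a_i)$ and $\nu=(n_i)$ are elements of $F$. Let $\delta$ be any derivation of $F$. Let $y,\nabla_\delta y,\dots,\nabla_\delta^{e-1}y$ be a basis over $F((1/s))$ of the span of all the $\nabla_\delta^jy$, and let $\Theta$ be its exterior product. In this basis $\tau^\ell$ is triangular with diagonal entries $R$. Thus $\tau^\ell\Theta=R^e\Theta$, and $\nabla_\delta\Theta=\phi\Theta$ for some $\phi\in F((1/s))$. Since the two operators commute,
\[ \phi(s+\ell)-\phi(s)=e\,\frac{\delta R}R=e\Big(\frac{\delta a}a-\delta(\nu)\log(1+\ell/s)\Big). \]
The left-hand side has no term in $1/s$, so $\delta(\nu)=0$. As $\delta$ is arbitrary, $\nu$ is algebraic over $\Q$. This proves the claim. The $y_i$ therefore define a nonzero polynomial vector over $F$, on which $\tau^\ell$ acts by $a\,r(s)$.

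Under (d), apply this to the Pl\"ucker vectors of the flags of Lemma~\ref{lem:flag}. The Pl\"ucker and incidence relations pass to $F$. We obtain a complete flag in $\cG_F(c)$, and a basis adapted to the Pl\"ucker vectors is a chain.

Under (c), apply it with $k=1$ to each vector of the bases of Lemma~\ref{lem:flag}. The scaling above only multiplies these vectors by units of $\cO$. We obtain polynomial vectors $y^{(1)},\dots,y^{(d)}$ over $F$, each a chain of length one, whose determinant $p(s)$ is nonzero at $0$. Now $p(s+\ell)/p(s)$ is the product of their multipliers divided by $\det T$. Its zeros and poles are thus algebraic numbers, and hence so are the roots of $p$. After scaling, $p\in\overline\Q[s]$. Cramer's rule gives \eqref{eq:split} with $Y_i\in F[s]y^{(i)}$.
\end{proof}

Let $K$ be an algebraic closure of $\C(t)$. The next proof uses Dwork's device of multiplying by an exponential \cite{D}, as does \cite[Section 2]{AS}.

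\begin{proposition}\label{prop:special}
Suppose $c$ has algebraically independent coordinates and $\cG_F(c)$ is triangular, respectively split. Then $\cG_K(c')$ is triangular, respectively split, for every $c'\in K^m$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the field of Puiseux series in $\eta$ over $K$. Choose $e\in\C^m$ with algebraically independent coordinates. Then $c'+\eta e$ also has algebraically independent coordinates. The given chains are defined over an algebraically closed subfield of $F$ of finite transcendence degree. Embedding it in $\Omega$, we may assume $F=\Omega$ and $c=c'+\eta e$. The formula
\[ \Phi(x^u)=x^u\exp\Big(-\eta\sum_je_jx^{\ba_j}\Big) \]
defines an $\Omega(s)$-linear map from $\cG_\Omega(c)$ to the Puiseux series in $\eta$ with coefficients in $\cG_K(c')$. It commutes with $\tau$.

Let $y_1,\dots,y_k$ be a chain, and let $\cN_i$ be the $K(s)$-span of the coefficients of $\Phi(y_1),\dots,\Phi(y_i)$. Suppose $\cN_{i-1}$ is spanned by a chain. Then $\tau^\ell$ acts bijectively on $\cG_K(c')/\cN_{i-1}$, and in this quotient $\tau^\ell\Phi(y_i)=\rho_i^\ell r_i\Phi(y_i)$. If $\Phi(y_i)$ is nonzero there, comparing leading terms shows that $\rho_i$ has order zero in $\eta$. Comparing the later terms shows that the successive coefficients of $\Phi(y_i)$ continue the chain, with constant $\rho_i|_{\eta=0}$. Finitely many of them suffice to span $\cN_i$.

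The constant term of $\Phi(x^u)$ is $x^u$. So if the $y_i$ span $\cG_\Omega(c)$, then $\cN_k=\cG_K(c')$. In the split case, apply $\Phi$ to \eqref{eq:split} and take constant terms. The constant term of $\Phi(Y_i)$ is a $K[s]$-combination of monomials. By the preceding paragraph it lies in the span of a chain with equal constants.
\end{proof}

Put $\delta=t\,d/dt$ and $\nabla=\nabla_\delta$.

\begin{lemma}\label{lem:conn}
The span of a chain in $\cG_K(c')$ with constants $\rho_i$ is contained in a subspace with a finite filtration by $\nabla$-stable subspaces of the following kind. Each successive quotient has a basis in which the matrix of $\nabla$ is $s\,\delta\rho_i/\rho_i+B$, for some $i$ and some matrix $B$ over $K$.
\end{lemma}

\begin{proof}
Put $\omega=\delta\rho_1/\rho_1$ and $E=\{y:\tau^\ell y=\rho_1^\ell r_1y\}$. For $y\in E$,
\[ \tau^\ell(\nabla-s\omega)y=\rho_1^\ell r_1\big(\nabla y+\ell\omega y-(s+\ell)\omega y\big). \]
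So $\nabla-s\omega$ preserves the $K$-vector space $E$. A $K$-basis of $E$ is independent over $K(s)$. Its span therefore has the required form, is stable under $\tau^\ell$ and $\nabla$, and contains $y_1$. Pass to the quotient and repeat with $y_2,\dots,y_k$.
\end{proof}

\section{Hypergeometric operators with moving parameters}

Let $\delta_z=z\,d/dz$, and consider
\begin{equation}\label{eq:H}
H=\prod_{i=1}^{k_-}(\delta_z+\beta_i)-z\prod_{i=1}^{k_+}(\delta_z+\alpha_i).
\end{equation}
Call the $\alpha_i$ \emph{upper} and the $\beta_i$ \emph{lower} parameters. Let $\cH$ be the differential module over $\C(z)$ defined by $H$. We use the following facts (\cite[Chapter 3]{Ka}, \cite[Sections 2 and 3]{BeH}).
\begin{enumerate}
\item[(i)] If no upper parameter is congruent modulo $\Z$ to a lower one and $\cH\neq0$, then $\cH$ is simple. In general, cancelling congruent pairs until none remain gives a subquotient of $\cH$.
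\item[(ii)] The regular part of $\cH$ at $0$ has exponents $-\beta_i$, and the regular part at $\infty$ has exponents $\alpha_i$.
\item[(iii)] If $k_+\neq k_-$, there is no singularity in $\C^\times$. If $k_+=k_-$, the singularities are regular and lie in $\{0,1,\infty\}$. The local monodromy $T$ at $1$ then satisfies $\operatorname{rank}(T-1)\leq1$ and $\det T=\exp 2\pi i(\sum\beta_i-\sum\alpha_i)$.
\end{enumerate}

Regard $K$ as an algebraic closure of $\C(z)$. A place of $K$ over a point of ${\mathbb P}^1$ is an embedding into the Puiseux series in a local parameter at that point. At each place, a differential module over $K$ has a multiset of exponents in $\C/\Q$, namely those of its regular part. This multiset is additive in exact sequences. For $\rho\in K^\times$ and $s\in\C$, let $\rho^s\cN$ be the module obtained from $\cN$ by adding $s\,\delta_z\rho/\rho$ to its connection matrix. This adds $s\operatorname{ord}\rho$ to each exponent.

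Suppose now that each parameter has the form $e+\sigma s$ with $e,\sigma\in\Q$. We call $\sigma$ its \emph{slope} and write $\cH_s$ for the resulting module. Congruences between parameters are meant identically in $s$.

\begin{proposition}\label{prop:mono}
Assume that no upper parameter is congruent to a lower one, and that the slopes are not all equal. Assume there is a finite list of pairs $(\rho,\cN)$ such that, for all but countably many $s\in\C$, every composition factor of $K\otimes\cH_s$ is one of the $\rho^s\cN$. Then $k_+=k_-$, and one of the following holds.
\begin{enumerate}
\item[(I)] $\sum\alpha_i-\sum\beta_i\in\frac12+\Z$ identically in $s$.
\item[(II)] The upper parameters have a common slope and are pairwise incongruent modulo $\Z$, and the same is true of the lower parameters.
\end{enumerate}
\end{proposition}

\begin{proof}
Enlarge the list so that it is stable under $\operatorname{Gal}(K/\C(z))$. Suppose $\rho^s\cN\cong\rho'^s\cN'$ for two values $s_1,s_2$. Taking determinants shows that $(\rho/\rho')^{s_1-s_2}$ is algebraic. So either $\rho/\rho'$ is constant or $s_1-s_2\in\Q$.

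We may therefore fix $s$ for which the hypothesis holds, such that an isomorphism between two modules of the list forces $\rho/\rho'$ to be constant. We also take $s$ outside the $\Q$-span of $1$ and the finitely many exponents of the $\cN$. Then every exponent of $K\otimes\cH_s$ has a well-defined slope, and the exponents of $\rho^s\cN$ have slope $\operatorname{ord}\rho$.

By (i), $\cH_s$ is simple. So $K\otimes\cH_s$ is semisimple, and the Galois group permutes its isotypic components transitively. Let $\rho^s\cN$ be a constituent, and let $\omega_1,\dots,\omega_e$ be the conjugates of $\omega=\delta_z\rho/\rho$. Grouping the constituents by the value of $\omega$ gives
\[ K\otimes\cH_s=U_1\oplus\dots\oplus U_e, \]
where the Galois group permutes the $U_i$ as it permutes the $\omega_i$. Hence the local horizontal sections of $\cH_s$ split into $e$ subspaces of equal dimension. Monodromy permutes these as it permutes the branches of $\omega$. In particular $\omega$ is unbranched where $\cH_s$ is nonsingular.

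Suppose $\omega$ is branched at $1$. Then $k_+=k_-$, and the local monodromy $T$ moves some vector $y$ from one subspace into another. The vector $(T-1)y$ spans the image of $T-1$, on which $T$ acts by $\det T$. Thus
\[ T^2y=(1+\det T)\,Ty-(\det T)\,y. \]
Since $T^2y$ lies in a single subspace, $\det T=-1$. As $s$ is irrational, (I) holds.

Otherwise $\omega$ is branched at most at $0$ and $\infty$, so it is a rational function of $z^{1/e}$. Every conjugate of $\rho$ then has order $\omega(0)$ over $0$ and order $-\omega(\infty)$ over $\infty$. By (ii), all lower slopes equal $-\omega(0)$ and all upper slopes equal $-\omega(\infty)$. The slopes are not all equal, so $\omega$ is not constant.

Hence $\omega$ has a pole, necessarily over some $z_0\in\C^\times$, and $\rho$ has nonzero order there. Since $\cH_s$ is regular at $z_0$, it has at least $\dim U_1$ exponents of nonzero slope at $z_0$. By (iii), $k_+=k_-$ and $\dim U_1=1$. The local monodromies at $0$ and $\infty$ now permute $k_+$ independent lines cyclically. Each therefore has distinct eigenvalues, which gives (II).
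\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Assume that (a) fails and that (d) holds. We derive a contradiction in three cases: when (c) holds, when $\ba_0$ is interior to $C(A)$, and when $A\subseteq N\Z^n$.

\subsection*{Reduction to one relation}
Let $\bb_1,\dots,\bb_r\in A$ be a basis of $V$, and let $\bb_0$ be another element of $A$. Write $\ba_0=\sum_{j=1}^rw_j\bb_j$ and put $w_0=0$. From now on $q_j$, $\gamma_j$, $\ell_0$, and $\kappa$ refer to the Delsarte family
\begin{equation}\label{eq:sub}
-\sum_{j=1}^rx^{\bb_j}-tx^{\bb_0}.
\end{equation}
For $\gamma_j\neq0$ put $\sigma_j=w_j/\gamma_j$. We call this slope upper or lower according as $\gamma_j>0$ or $\gamma_j<0$.

We can choose the $\bb_j$ so that \emph{the slopes are not all equal}. Indeed, take any basis. Since (a) fails, $w_i\neq0$ for some $\bb_i$ that is not isolated. Some other element $\bb_0$ of $A$ then has nonzero $i$th coordinate, and $\sigma_i\neq0=\sigma_0$.

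Let $c'\in K^m$ be the coefficient vector of \eqref{eq:sub}, with zeros at the unused elements of $A$. By Propositions~\ref{prop:generic} and~\ref{prop:special}, $\cG_K(c')$ is triangular, and it is split under (c). On the other hand, the twisted form of Proposition~\ref{prop:cyclic} identifies $(\cG_K(c'),\nabla)$ with a direct sum of modules defined by operators $L_{u+s\ba_0}$ in the variable $t$. There is one summand for each coset of $\sum\Z\bb_j$ in $V_\Z$.

Consider the coset of $\sum_{j=0}^rp_j\bb_j\in V_\Z$, with $p_j\in\Q$. In the variable $z=\kappa t^{\ell_0}$, its operator has the form \eqref{eq:H}. Up to a common rational shift, which does not change the module over $K$, its parameters modulo $\Z$ are
\begin{equation}\label{eq:par}
\frac{p_j+i}{\gamma_j}+\sigma_js\qquad(\gamma_j\neq0,\quad0\leq i<|\gamma_j|).
\end{equation}
They are upper for $\gamma_j>0$ and lower for $\gamma_j<0$.

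Lemma~\ref{lem:conn} gives a second basis of $\cG_K(c')$. The change of basis is a matrix over $K(s)$, so it specializes to an invertible matrix for all but finitely many $s\in\C$. Hence the composition factors over $K$ come from a fixed finite list $\rho^s\cN$. By (i), the same is true after cancelling congruent pairs. We conclude:
\begin{equation}\label{eq:crit}
\parbox{0.82\textwidth}{If at least two slopes survive cancellation in \eqref{eq:par}, then $\sum\gamma_j=0$ and the surviving parameters satisfy (I) or (II).}
\end{equation}

\begin{lemma}\label{lem:sep}
Suppose the slopes are not all equal. Then it is impossible that every upper slope exceeds every lower slope, or that every lower slope exceeds every upper slope.
\end{lemma}

\begin{proof}
Suppose otherwise and take $p=0$. Nothing cancels, so \eqref{eq:crit} applies, and there are equally many upper and lower parameters. The slope of $\sum\alpha_i-\sum\beta_i$ is then nonzero, so (I) fails. If two of the $\gamma_j$ had the same sign, their parameters with $i=0$ would violate (II). So $\gamma$ has only two nonzero entries, and their sum is zero. Then two of the $\bb_j$ coincide, which is false.
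\end{proof}

\subsection*{The case where {\rm(c)} holds}
We show that all lower slopes are equal, and that all upper slopes are equal. This contradicts Lemma~\ref{lem:sep}.

Consider the local ring
\[ R=\C[[s,\epsilon]]\Big/\Big(\prod_{q_j<0}(w_js+q_j\epsilon)\Big), \]
which is free over $\C[[s]]$. Form \eqref{eq:G} for the family \eqref{eq:sub} with $v=0$, replacing $\lambda$ by $t$ and each $q_j\epsilon$ by $w_js+q_j\epsilon$. Call the result $\xi(x^u)$. As in Section 3, these series satisfy the twisted form of \eqref{eq:rel}, and their terms with very negative exponent vanish in $R$. Moreover $\xi(x^0)=t^\epsilon(1+O(t))$.

Fix an embedding of $K$ into the Puiseux series in $t$. Then $\xi$ extends to a $K(s)$-linear map from $\cG_K(c')$ to $t^\epsilon$ times the Puiseux series over $R[1/s]$. It carries $\nabla$ to $\delta$, and it sends $K[s]$-combinations of monomials to series with coefficients in $R$.

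Apply $\xi$ to \eqref{eq:split}. Since $p(0)\neq0$ and $R$ is local, some $\xi(Y_i)$ has a coefficient that is a unit of $R$. Let $\rho$ be the common constant of a chain whose span contains this $Y_i$. Write $\rho=at^b\rho_1$, where $\rho_1$ has constant term $1$.

Let $\sigma$ be any lower slope. The substitution $\epsilon=-\ell_0\sigma s$ maps $R$ to $\C[[s]]$, and $\xi(Y_i)$ remains nonzero under it. By Lemma~\ref{lem:conn}, we obtain a nonzero solution of a system
\[ \delta y=(s\,\delta\rho/\rho+B)\,y \]
whose entries are $t^{-\ell_0\sigma s}$ times Puiseux series over $\C((s))$. Dividing by $t^{bs}\rho_1^s$ gives a solution of $\delta y=By$. A nonzero entry of it is killed by a nonzero operator over $K$. Its leading exponent lies in $-(\ell_0\sigma+b)s+\Q$ and is a root of an indicial polynomial with coefficients in $\C$. Hence $\sigma=-b/\ell_0$, which does not depend on the choice of $\sigma$.

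For the upper slopes, use the factors with $q_j>0$ to define $R$, and expand in $1/t$. This proves (c)$\Rightarrow$(a).

\subsection*{The case where $\ba_0$ is interior to $C(A)$}
Here we choose the $\bb_j$ more carefully. The polyhedron
\[ Z=\Big\{w\in\R_{\geq0}^m\ \Big|\ \sum w_j\ba_j=\ba_0\Big\} \]
contains a point with all coordinates positive. So the coordinate attached to a nonisolated element of $A$ is not constant on $Z$. Let $w$ be a vertex of $Z$. Since (a) fails, one such coordinate is positive at $w$. That coordinate varies along some edge of $Z$ at $w$, possibly an unbounded one.

The elements of $A$ in the support of this edge satisfy a single relation, given by the direction of the edge. Those in the support of $w$ are independent. So the relation involves an element $\bb_0$ whose coordinate is zero at $w$. Extend the other elements in the support of the edge to a basis $\bb_1,\dots,\bb_r$ taken from $A$.

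The edge leaves $w$ in the direction $-\gamma$. Therefore $w_j>0$ whenever $\gamma_j>0$, and all $w_j\geq0$. Thus the upper slopes are positive and the lower slopes are nonpositive. The coordinate chosen above gives a nonzero slope, while $\sigma_0=0$. This contradicts Lemma~\ref{lem:sep}.

\subsection*{The case where $A\subseteq N\Z^n$}
Now each $p_j$ may be chosen freely in $\frac1N\Z$. For a slope $\sigma$ put $J_\sigma=\{j:\gamma_j\neq0,\ \sigma_j=\sigma\}$ and
\[ d_\sigma=\sum_{j\in J_\sigma}\gamma_j,\qquad e_\sigma=\sum_{j\in J_\sigma}\Big(p_j+\frac{|\gamma_j|-1}2\Big)\in\Q/\Z. \]
Among the parameters of slope $\sigma$, the integer $d_\sigma$ is the number of upper ones minus the number of lower ones. Likewise $e_\sigma$ is the sum of the constant terms of the upper ones minus that of the lower ones. Neither changes under cancellation, so $\sigma$ survives if $d_\sigma\neq0$ or $e_\sigma\neq0$. The $e_\sigma$ can be prescribed independently, each among $N$ values, and
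\[ \sum\alpha_i-\sum\beta_i\equiv\sum e_\sigma+s\sum\sigma d_\sigma\pmod\Z. \]
Taking all $e_\sigma\neq0$ in \eqref{eq:crit} shows that $\sum\gamma_j=0$.

Suppose $\sum\sigma d_\sigma=0$. Then (II) cannot hold when two slopes survive. So it suffices to make two of the $e_\sigma$ nonzero with $\sum e_\sigma\neq\frac12$. If $N\geq3$, choose all but one of them nonzero, and let the last avoid two values. If $N=2$, the available values are $0$ and $\frac12$; take two equal to $\frac12$ and the rest equal to $0$. In both cases \eqref{eq:crit} is contradicted.

Suppose $\sum\sigma d_\sigma\neq0$. Then (I) never holds. Since $\sum d_\sigma=0$, at least two $d_\sigma$ are nonzero. So (II) holds for every choice of $p$. Taking all $e_\sigma\neq0$ shows that there are exactly two slopes, and both have $d_\sigma\neq0$. The $\bb_j$ are distinct and $\sum\gamma_j=0$, so $\gamma$ has at least three nonzero entries. Hence some $J_\sigma$ has at least two elements.

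If the $\gamma_j$ with $j\in J_\sigma$ all have the same sign, take $p=0$. Then the parameter $\sigma s$ survives twice on the same side, contrary to (II). Otherwise, for $j\in J_\sigma$, take $p_j=1/N$ when $\gamma_j$ has the sign of $d_\sigma$, and $p_j=0$ when it has the opposite sign. The parameter $\sigma s$ occurs on the side with fewer parameters of slope $\sigma$. It does not cancel, because $(1/N+i)/\gamma_j$ is never an integer. So $\sigma$ survives as both an upper and a lower slope. By (II) all surviving slopes then equal $\sigma$, although the other slope survives too. This contradiction completes the proof of Theorem~\ref{thm:main}. \qed

\section{Examples}

Let $\ba_1=(1,0)$, $\ba_2=(1,1)$, and $\ba_3=(1,2)$. No element is isolated, so (a) fails for every $\ba_0\neq0$.

First take $\ba_0=\ba_1$, a boundary point of $C(A)$. By Kouchnirenko's theorem, $\cW'$ has basis $x^0,x^{\ba_2}$. The relations \eqref{eq:Dh} give
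\[ \partial x^0=\frac{c_2}{2(c_1+\lambda)}\,x^{\ba_2},\qquad\partial x^{\ba_2}=-\frac{2c_3}{4c_3(c_1+\lambda)-c_2^2}\,x^{\ba_2}. \]
If $c_2^2\neq4c_1c_3$, the two composition factors have solutions $1$ and $(1-a\lambda)^{-1/2}$ for some $a\neq0$. They are defined by $\theta-\lambda\theta$ and $\theta-a\lambda(\theta+\frac12)$. So (d) holds, and the hypothesis preceding (d) in Theorem~\ref{thm:main} cannot be dropped. In particular the bound $N\geq2$ is sharp.

Next take $\ba_0=\ba_2$, an interior point. By Theorem~\ref{thm:main}, the condition in (d) fails for all $c$ in a nonempty Zariski open set. For $c=(1,2,1)$, however,
\[ f_\lambda=-x_1-x_1x_2^2-(\lambda+2)x_1x_2 \]
is a Delsarte family in the parameter $\lambda+2$. Proposition~\ref{prop:cyclic} with $u=-\ba_1-\ba_3$ gives $\cW\cong\cD/\cD L$, where
\[ \textstyle\lambda L=-\theta(\theta-\frac52)-\frac14\lambda(\theta-2)^2. \]
This operator is hypergeometric. So the dense set of coefficients in (c) and (d) cannot be replaced by a single point.

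\begin{thebibliography}{99}

\bibitem{AG} A. Abdelraouf and G. Gugiatti, \emph{Geometric realisation of hypergeometric local systems}, arXiv:2602.14204.

\bibitem{AS0} A. Adolphson and S. Sperber, \emph{Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. of Math. (2) {\bf 130} (1989), 367--406.

\bibitem{AS} A. Adolphson and S. Sperber, \emph{On monomial deformations of generalized Delsarte polynomials}, arXiv:2312.01563.

\bibitem{AM} M. Asakura and S.-J. Matsubara-Heo, \emph{Periods of limiting mixed Hodge structures of projective hypersurfaces}, arXiv:2603.20715.

\bibitem{BeH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. {\bf 95} (1989), 325--354.

\bibitem{BH} L. Borisov and R. P. Horja, \emph{On the better behaved version of the GKZ hypergeometric system}, Math. Ann. {\bf 357} (2013), 585--603.

\bibitem{Da} R. Davis, J. Dukes, T. Gomes Ribeiro, E. Orvis, A. Salerno, L. Sturman, and U. Whitcher, \emph{Hypergeometric decomposition of Delsarte K3 pencils}, arXiv:2508.15049.

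\bibitem{D} B. Dwork, \emph{On the zeta function of a hypersurface, II}, Ann. of Math. (2) {\bf 80} (1964), 227--299.

\bibitem{F} R. Feng, \emph{Difference Galois groups under specialization}, arXiv:1708.07944.

\bibitem{FSW} R. Feng, M. F. Singer, and M. Wu, \emph{Liouvillian solutions of difference-differential equations}, arXiv:0810.1574.

\bibitem{GKZ} I. M. Gelfand, A. V. Zelevinsky, and M. M. Kapranov, \emph{Hypergeometric functions and toral manifolds}, Funct. Anal. Appl. {\bf 23} (1989), 94--106.

\bibitem{Ka} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem{Ko} A. G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. {\bf 32} (1976), 1--31.

\bibitem{LS} F. Loeser and C. Sabbah, \emph{\'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. {\bf 66} (1991), 458--503.

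\bibitem{N} R. Negishi, \emph{GKZ systems and Gauss--Manin connections of families of projective hypersurfaces}, arXiv:2610.33602.

\bibitem{SW} M. Schulze and U. Walther, \emph{Hypergeometric $D$-modules and twisted Gau{\ss}--Manin systems}, J. Algebra {\bf 322} (2009), 3392--3409.

\bibitem{St} J. Stienstra, \emph{Resonant hypergeometric systems and mirror symmetry}, arXiv:alg-geom/9711002.

\end{thebibliography}

\end{document}
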